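\documentclass{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\rhobar}{\overline{\rho}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Sums of two fifth or seventh powers]{The first case of the generalized Fermat equations of signatures $(5,5,p)$ and $(7,7,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular method attaches to a non-trivial primitive solution of $x^5+y^5=z^p$ an abelian surface which is congruent modulo $p$ to one with complex multiplication. This congruence has so far been excluded only by assuming Darmon's large image conjecture. We exclude it unconditionally in the first case $p \nmid xy$, for three quarters of all primes. More precisely, if $p \geq 7$ and $p \not\equiv 1 \pmod 5$, then every non-trivial primitive solution satisfies $p^2 \mid xy$. The same holds for $x^7+y^7=z^p$ when $p \geq 17$ and $p \equiv 3,5,6 \pmod 7$. The proof evaluates the Hecke character of the trivial solution at the primes where the Frey curve degenerates. The second case remains open.
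\end{abstract}

\maketitle

%------------------------------------------
\section{Introduction}
%------------------------------------------

In \cite{Da2}, Darmon proposed a program for solving generalized Fermat equations by means of abelian varieties with real multiplication over totally real fields. Among the equations concerned is
\begin{equation} \label{eq:main}
x^r+y^r=z^p,
\end{equation}
where $r \geq 5$ is a fixed prime and the prime $p$ varies. A solution $(a,b,c)$ in integers is \emph{non-trivial} if $abc \neq 0$, and \emph{primitive} if $\gcd(a,b)=1$. Beal's conjecture predicts that there are no non-trivial primitive solutions when $p \geq 3$.

Let $\zeta$ be a primitive $r$-th root of unity, and put $L=\Q(\zeta)$ and $K=\Q(\zeta+\zeta^{-1})$. To a solution one attaches the Jacobian $J(a,b)$ of a hyperelliptic curve due to Kraus, and hence a two-dimensional representation $\rhobar_{J(a,b),\fp}$ of $G_K$ for each prime $\fp \mid p$ of $K$; see Section \ref{sec:frey}. For the two smallest values of $r$, Billerey, Chen, Dieulefait and Freitas have eliminated every Hilbert newform except those which belong to the trivial solutions. The following combines \cite[Theorem 4]{BCDF0} and \cite[Theorem 1.8]{BCDF1} for $r=5$ with \cite[Theorem 1.4]{BCDF2} for $r=7$.

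\begin{thm} \label{thm:BCDF} (Billerey, Chen, Dieulefait and Freitas)
Let $r \in \{5,7\}$, let $p \nmid 6r$ be a prime, and let $(a,b,c)$ be a non-trivial primitive solution of \eqref{eq:main}. Then $a+b$ is coprime to $2r$. Moreover, after possibly interchanging $a$ and $b$ and negating the solution, there are a prime $\fp \mid p$ of $K$ and a character $\chi$ of $G_K$ such that
\begin{equation} \label{eq:cong}
\rhobar_{J(a,b),\fp} \simeq \rhobar_{J(0,1),\fp} \otimes \chi, \qquad \chi^2=1.
\end{equation}
\end{thm}

The variety $J(0,1)$ has complex multiplication. Darmon's large image conjecture would therefore rule out \eqref{eq:cong} for large $p$; see \cite{BCDF1}, and \cite{CPV} for other conditional results of this kind. For Frey elliptic curves, Darmon and Merel \cite{DM} removed the corresponding obstruction using rank zero quotients of modular Jacobians, but no substitute for these is known in higher dimension. The unconditional results on \eqref{eq:main} have accordingly been of two sorts. Some treat individual exponents: Dahmen and Siksek \cite{DS}, for instance, solve the cases $(r,p)=(5,7)$, $(5,19)$ and $(7,5)$. Others assume that $2 \mid z$ or $r \mid z$, so that \eqref{eq:cong} cannot occur \cite{BCDF0,BCDF1,BCDF2,BCDF3}.

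In this paper we work in the situation where \eqref{eq:cong} does occur, and prove the following.

\begin{thm} \label{thm:main}
Let $p$ be a prime, and suppose that either
\begin{enumerate}
\item[(i)] $r=5$, $p \geq 7$ and $p \not\equiv 1 \pmod 5$, or
\item[(ii)] $r=7$, $p \geq 17$ and $p \equiv 3,5$ or $6 \pmod 7$.
\end{enumerate}
Then every non-trivial primitive solution $(a,b,c)$ of \eqref{eq:main} satisfies $p^2 \mid ab$. More generally, if $a^r+b^r=c^n$ in non-zero coprime integers and $p^e \mid n$ with $e \geq 1$, then $p^{e+1} \mid ab$.
\end{thm}

Thus the first case of \eqref{eq:main}, in the classical sense that $p \nmid xyz$, has no solutions for an explicit set of primes $p$ of density $3/4$ when $r=5$, and of density $1/2$ when $r=7$. (In \cite{BCDF1,BCDF3} the words ``first case'' refer instead to conditions at $2$ and $r$.) We know of no earlier published result which settles the first case of either equation for a positive proportion of the exponents. The theorem may also be viewed as an analogue of Cassels' divisibility relations for Catalan's equation \cite{Ca}. It falls short of a full resolution: we do not exclude solutions with $p^2 \mid xy$, and we prove nothing for the remaining residue classes of $p$.

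The proof rests on the fact that, in the stated classes, the primes of $K$ above $p$ are inert in $L$. Under \eqref{eq:cong}, this forces the Hecke character of $J(0,1)$ to be $\pm 1$, modulo a prime above $p$, at every prime of $L$ dividing $c$. These primes are unknown to us, but suitable products of them are the principal ideals $(a+\zeta^k b)$, on which the Hecke character is an explicit polynomial in $a$ and $b$ up to a root of unity. We obtain more equations for $b/a$ modulo $p$ than can be satisfied when $p \nmid ab$. In Section \ref{sec:general} we show that \eqref{eq:cong} has the same consequence for every $r$, once $p$ is large and of even order modulo $r$.

Two ingredients have precedents. For elliptic curves over $\Q$ it is classical that, if the mod $p$ image normalizes a non-split Cartan subgroup, then the primes of multiplicative reduction are congruent to $\pm 1$ modulo $p$; Darmon \cite{Da1} applied this to a Fermat-type equation. The device of multiplying local conditions over the prime divisors of the value of a function, to reach a congruence modulo $p$, appears in Yap's recent proof of Merel's theorem \cite{Ya}. There the primes are those at which an elliptic curve meets a CM curve, whereas ours are the primes of bad reduction.

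%------------------------------------------
\section{Frey hyperelliptic curves} \label{sec:frey}
%------------------------------------------

Until Section \ref{sec:57}, $r \geq 5$ is an arbitrary prime and $p \nmid 2r$. We write
$$
g=(r-1)/2, \qquad \omega_j=\zeta^j+\zeta^{-j}, \qquad G=\Gal(L/\Q),
$$
and let $\sigma_j \in G$ be the automorphism $\zeta \mapsto \zeta^j$. The mod $p$ cyclotomic character is denoted by $\chi_p$. Residual representations are semisimplified and taken over $\overline{\F}_p$.

\subsection{The Frey curve}

Let $a$ and $b$ be coprime integers with $a+b \neq 0$, and put
$$
\alpha_k=a+\zeta^k b \qquad (k \in \Z/r\Z),
$$
so that $a^r+b^r=\prod_k \alpha_k$. Kraus' curve is the genus $g$ curve
$$
C(a,b) \; : \; Y^2=f(X), \qquad f(X)=X \prod_{j=1}^{g} \left( X^2+(2-\omega_j)ab \right)+b^r-a^r .
$$
Its Jacobian $J(a,b)$ has real multiplication by $K$, defined over $K$ \cite[Section 3]{BCDF1}. The rational Tate module $V_p(J(a,b))$ is thus free of rank two over $K \otimes \Q_p$, and $\rhobar_{J(a,b),\fp}$ is the reduction of its $\fp$-component.

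The reduction type in the next lemma is known from \cite{BCDF1}. We include a proof, since we need to allow $\fl \mid p$.

\begin{lem} \label{lem:toric}
Let $\fl \nmid 2r$ be a prime of $L$ dividing $a^r+b^r$, and let $D_\fl \subset G_L$ be a decomposition group at $\fl$. The constituents of the restriction of $\rhobar_{J(a,b),\fp}$ to $D_\fl$ are of the form $\delta_1 \chi_p$ and $\delta_2$, where $\delta_1^2=\delta_2^2=1$.
\end{lem}

\begin{proof}
Take $u=\zeta^i a$ and $v=-\zeta^{-i}b$ in the identity
$$
u^r+v^r=(u+v) \prod_{j=1}^g \left( (u+v)^2-(2-\omega_j)uv \right).
$$
This shows that $e_i=\zeta^i a-\zeta^{-i}b$ is a root of $f$ for each $i \in \Z/r\Z$. Since
\begin{equation} \label{eq:diff}
e_i-e_j=(\zeta^i-\zeta^j) \, \alpha_{-i-j},
\end{equation}
these $r$ roots are distinct.

As $a$ and $b$ are coprime, $\fl \nmid b$. Hence $\fl$ divides none of the differences $\alpha_k-\alpha_j=(\zeta^k-\zeta^j)b$ with $j \neq k$, and so it divides exactly one $\alpha_k$. By \eqref{eq:diff}, two distinct roots $e_i$ and $e_j$ are congruent modulo $\fl$ precisely when $i+j=-k$. The reduction of $f$ therefore has $g$ double roots and one simple root. The residue characteristic being odd, $C(a,b)$ reduces to an irreducible curve of geometric genus zero with $g$ nodes. It follows that $J(a,b)$ has purely toric reduction at $\fl$ \cite[Sections 9.2 and 9.7]{BLR}.

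The Mumford--Raynaud uniformization (see \cite{Ri} for the case of real multiplication) now gives an exact sequence of $D_\fl$-modules
$$
0 \longrightarrow \Hom(M_1,\Q_p(1)) \longrightarrow V_p(J(a,b)) \longrightarrow M_2 \otimes \Q_p \longrightarrow 0,
$$
whether or not $\fl$ divides $p$. Here $M_1$ and $M_2$ are lattices of rank $g$ on which $D_\fl$ acts through a finite quotient, and the sequence is compatible with endomorphisms. Each $M_i \otimes \Q$ is thus a one-dimensional $K$-vector space, on which $D_\fl$ acts by roots of unity of $K$, that is, by $\pm 1$. The lemma follows on passing to the $\fp$-component and reducing.
\end{proof}

\subsection{The trivial solution}

The curve $C(0,1)$ is $Y^2=X^r+1$. It has good reduction away from $2r$, and its automorphism $(X,Y) \mapsto (\zeta X,Y)$ multiplies the holomorphic differential $X^{j-1}dX/Y$ by $\zeta^j$, for $1 \leq j \leq g$. Hence $J(0,1)$ has complex multiplication over $L$ by $\OO_L$, of type $\{\sigma_1,\dots,\sigma_g\}$. Put
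$$
\Theta=\sum_{j=1}^g \sigma_j^{-1} \in \Z[G].
$$
We shall use the following form of the theorem of Shimura and Taniyama \cite{ShTa}; see also \cite{SeTa}.

\begin{prop} \label{prop:CM}
For each prime $\fl \nmid 2r$ of $L$ there is an element $\psi(\fl) \in \OO_L$ with
\begin{equation} \label{eq:ST}
\psi(\fl) \OO_L=\fl^{\Theta} \qquad \text{and} \qquad \psi(\fl) \, \overline{\psi(\fl)}=\Norm(\fl).
\end{equation}
The group $J(0,1)[p]$ is free of rank one over $\OO_L/p\OO_L$, and $G_L$ acts on it through a character with values in $(\OO_L/p\OO_L)^*$. This character is unramified at each $\fl \nmid 2rp$, and sends $\Frob_\fl$ to $\psi(\fl)$.
\end{prop}

We extend $\psi$ multiplicatively to ideals coprime to $2r$.

\begin{lem} \label{lem:principal}
If $\alpha \in \OO_L$ is coprime to $2r$, then $\psi(\alpha \OO_L)/\alpha^{\Theta}$ is a $2r$-th root of unity.
\end{lem}

\begin{proof}
The quotient $\varepsilon$ is a unit, by the first relation in \eqref{eq:ST}. Since $(1+\sigma_{-1})\Theta$ is the sum of all the elements of $G$, the second relation gives $\varepsilon \overline{\varepsilon}=1$. As $G$ is abelian, every conjugate of $\varepsilon$ has absolute value one. By Kronecker's theorem $\varepsilon$ is a root of unity, and the roots of unity in $L$ have order dividing $2r$.
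\end{proof}

%------------------------------------------
\section{Arithmetic information from complex multiplication} \label{sec:info}
%------------------------------------------

The aim of this section is to turn the isomorphism \eqref{eq:cong} into congruences for $a$ and $b$.

\begin{prop} \label{prop:key}
Suppose that $p$ has even order modulo $r$. Let $a$ and $b$ be coprime integers with $\gcd(a+b,2r)=1$, for which \eqref{eq:cong} holds. Then $p \nmid a^r+b^r$ and
\begin{equation} \label{eq:cauchy}
(a+b)^r \equiv a^r+b^r \pmod p.
\end{equation}
Further, there is a ring homomorphism $\iota : \OO_L \rightarrow \overline{\F}_p$ with the following property. If $N$ is a positive integer such that
\begin{equation} \label{eq:N}
N(1-\sigma_{-1}) \in \Theta \, \Z[G],
\end{equation}
then
\begin{equation} \label{eq:angle}
\iota(a+\zeta b)^{2rN}=\iota(a+\zeta^{-1}b)^{2rN}.
\end{equation}
\end{prop}

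We assume the hypotheses of the proposition for the rest of the section, and begin by choosing $\iota$. By Proposition \ref{prop:CM}, the $G_L$-module $J(0,1)[p] \otimes \overline{\F}_p$ is a sum of characters $\psi_\iota$, one for each ring homomorphism $\iota : \OO_L \rightarrow \overline{\F}_p$, where
$$
\psi_\iota(\Frob_\fl)=\iota(\psi(\fl)) \qquad (\fl \nmid 2rp).
$$
The constituents of the restriction of $\rhobar_{J(0,1),\fp}$ to $G_L$ are among these characters. We fix $\iota$ so that $\psi_\iota$ is one of them.

Since $p$ has even order modulo $r$, there is an $m \geq 1$ with $p^m \equiv -1 \pmod r$. Then $\iota(\overline{\beta})=\iota(\beta)^{p^m}$ for all $\beta \in \OO_L=\Z[\zeta]$, because both sides are ring homomorphisms in $\beta$ and they agree at $\zeta$. From \eqref{eq:ST} and the Chebotarev density theorem we deduce that
\begin{equation} \label{eq:norm}
\psi_\iota^{\,1+p^m}=\chi_p \qquad \text{on } G_L.
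\end{equation}

\begin{lem} \label{lem:scalar}
Let $\fl$ be a prime of $L$ dividing $a^r+b^r$. Then $\fl \nmid 2rp$, and
$$
\Norm(\fl) \equiv 1 \pmod p, \qquad \iota(\psi(\fl))=\pm 1.
$$
\end{lem}

\begin{proof}
We have $a^r+b^r \equiv a+b \pmod{2r}$, so that $\fl \nmid 2r$. By \eqref{eq:cong} and Lemma \ref{lem:toric}, the restriction of $\psi_\iota$ to $D_\fl$ is either $\chi\delta_1\chi_p$ or $\chi\delta_2$. In both cases it takes values in $\F_p^*$, and so \eqref{eq:norm} becomes $\psi_\iota^2=\chi_p$ on $D_\fl$. On the other hand, $\psi_\iota^2$ equals $\chi_p^2$ in the first case and $1$ in the second. Either way,
$$
\chi_p=1 \quad \text{and} \quad \psi_\iota^2=1 \qquad \text{on } D_\fl.
$$
As $p$ is odd and unramified in $L$, the character $\chi_p$ is ramified at every prime of $L$ above $p$. Thus $\fl \nmid p$, and we conclude by evaluating at $\Frob_\fl$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
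Lemma \ref{lem:scalar} shows that $p \nmid a^r+b^r$, and in particular that no $\iota(\alpha_k)$ is zero. The lemma applies to every prime factor of $\alpha_k \OO_L$. Taking the product over these factors, with multiplicity, gives
\begin{equation} \label{eq:products}
\Norm_{L/\Q}(\alpha_k) \equiv 1 \pmod p \qquad \text{and} \qquad \iota(\psi(\alpha_k \OO_L))=\pm 1
\end{equation}
for all $k$; here we have used that norms from $L$ are positive. For $k=0$ and $k=1$, the first relation reads
$$
(a+b)^{r-1} \equiv 1 \pmod p \qquad \text{and} \qquad \frac{a^r+b^r}{a+b} \equiv 1 \pmod p,
$$
which yields \eqref{eq:cauchy}.

The second relation in \eqref{eq:products} and Lemma \ref{lem:principal} give $\iota(\alpha_k^{\Theta})^{2r}=1$ for all $k$. Write
$$
N(1-\sigma_{-1})=\Theta \sum_{k=1}^{r-1} n_k \sigma_k \qquad (n_k \in \Z).
$$
As $\sigma_k(\alpha_1)=\alpha_k$, we have $(\alpha_1/\alpha_{-1})^N=\prod_k (\alpha_k^{\Theta})^{n_k}$, and \eqref{eq:angle} follows.
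\end{proof}

%------------------------------------------
\section{Handling the values $r=5$ and $r=7$} \label{sec:57}
%------------------------------------------

We now prove Theorem \ref{thm:main}. Let $a^r+b^r=c^n$ with $p^e \mid n$, as in its statement. Theorem \ref{thm:BCDF} applies to the solution $(a,b,c^{n/p})$ of \eqref{eq:main}, and the normalization made there does not change $ab$. The congruence conditions in (i) and (ii) say exactly that $p$ has even order modulo $r$. We may therefore use Proposition \ref{prop:key}.

For these two values of $r$ we can take $N=1$ in \eqref{eq:N}. Indeed,
\begin{align*}
r=5 &: \quad \Theta=1+\sigma_3, & (1-\sigma_3)\Theta&=1-\sigma_{-1},\\
r=7 &: \quad \Theta=1+\sigma_5+\sigma_5^2, & (1-\sigma_5)\Theta&=1-\sigma_{-1}.
\end{align*}

\subsection{Divisibility by $p$}

Suppose that $p \nmid ab$, and let $t \in \F_p^*$ be the class of $b/a$. We have the classical identities
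\begin{align*}
(a+b)^5-a^5-b^5&=5ab(a+b)(a^2+ab+b^2),\\
(a+b)^7-a^7-b^7&=7ab(a+b)(a^2+ab+b^2)^2.
\end{align*}
Since $p \nmid a+b$, it follows from \eqref{eq:cauchy} that
\begin{equation} \label{eq:cube}
t^2+t+1=0.
\end{equation}
The map $\iota$ carries the $2r$-th roots of unity of $L$ bijectively onto those of $\overline{\F}_p$. By \eqref{eq:angle}, there is thus a $2r$-th root of unity $\nu \in L$ for which
$$
1+\iota(\zeta)t=\iota(\zeta \nu) \left( 1+\iota(\zeta)^{-1}t \right),
$$
or equivalently $\iota(\zeta-\nu)\,t=\iota(\zeta\nu-1)$. On multiplying \eqref{eq:cube} by $\iota(\zeta-\nu)^2$, we find that $\iota$ annihilates
$$
(\zeta\nu-1)^2+(\zeta\nu-1)(\zeta-\nu)+(\zeta-\nu)^2=\zeta\nu \left( (\omega-1)(w+1)-3 \right),
$$
where $\omega=\omega_1$ and $w=\nu+\nu^{-1}$. Hence $p$ divides the norm from $K$ to $\Q$ of
$$
\gamma_w=(\omega-1)(w+1)-3
$$
for some $w \in \{\pm 2, \pm \omega_1,\dots,\pm\omega_g\}$.

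These elements and their norms are listed in Table \ref{table:norms}. For $r=5$ they are computed from $\omega^2+\omega-1=0$ and $\omega_2=-1-\omega$. For $r=7$ one uses $\omega^3+\omega^2-2\omega-1=0$, $\omega_2=\omega^2-2$ and $\omega_3=1-\omega-\omega^2$.

\begin{table}[h!]
\caption{The elements $\gamma_w$ and their norms.}
\label{table:norms}
\begin{tabular}{c|c|c|c|c}
 & \multicolumn{2}{c|}{$r=5$} & \multicolumn{2}{c}{$r=7$} \\
$w$ & $\gamma_w$ & norm & $\gamma_w$ & norm \\
\hline
$2$ & $3\omega-6$ & $3^2 \cdot 5$ & $3\omega-6$ & $-3^3 \cdot 7$ \\
$-2$ & $-\omega-2$ & $1$ & $-\omega-2$ & $-1$ \\
$\omega_1$ & $-\omega-3$ & $5$ & $\omega^2-4$ & $-7$ \\
$-\omega_1$ & $3\omega-5$ & $31$ & $-\omega^2+2\omega-4$ & $-13^2$ \\
$\omega_2$ & $2\omega-4$ & $2^2 \cdot 5$ & $-2\omega^2+\omega-1$ & $-7^2$ \\
$-\omega_2$ & $-4$ & $2^4$ & $2\omega^2+\omega-7$ & $-43$ \\
$\omega_3$ & & & $\omega^2+\omega-6$ & $-7 \cdot 13$ \\
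$-\omega_3$ & & & $-\omega^2+\omega-2$ & $-43$ \\
\end{tabular}
\end{table}

We conclude that $p \in \{2,3,5,31\}$ if $r=5$, and that $p \in \{3,7,13,43\}$ if $r=7$. As $31 \equiv 1 \pmod 5$ and $43 \equiv 1 \pmod 7$, none of these primes satisfies the corresponding hypothesis (i) or (ii). This contradiction shows that $p \mid ab$.

\subsection{Divisibility by higher powers of $p$}

The last step is the familiar one from the classical theory of Fermat's equation. By symmetry we may suppose that $p \mid b$, and we now regard $t=b/a$ as an element of $p\Z_p$. Since $r \nmid a+b$, the integers $a+b$ and $(a^r+b^r)/(a+b)$ are coprime. Their product is a $p^e$-th power and $p$ is odd, so each of them is a $p^e$-th power. Hence so is
$$
U=\frac{a^r+b^r}{(a+b)^r}=\frac{1+t^r}{(1+t)^r}.
$$
A $p^e$-th power in $\Z_p^*$ which is congruent to $1$ modulo $p$ is congruent to $1$ modulo $p^{e+1}$. But $U-1 \equiv -rt \pmod{t^2}$ and $p \neq r$, so $U-1$ has the same valuation as $t$. Thus $p^{e+1} \mid b$, and Theorem \ref{thm:main} is proved. \qed

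%------------------------------------------
\section{More general signatures $(r,r,p)$} \label{sec:general}
%------------------------------------------

For larger $r$ we do not have Theorem \ref{thm:BCDF} at our disposal. The newforms of the trivial solutions can nevertheless be eliminated in the first case, for every $r$. The following statement does not require $a^r+b^r$ to be a perfect power, and so is a partial result towards Darmon's conjecture for the whole family $J(a,b)$.

\begin{thm} \label{thm:general}
For each prime $r \geq 5$ there is an effectively computable non-zero integer $B_r$ with the following property. Let $p \nmid B_r$ be a prime of even order modulo $r$, and let $a$ and $b$ be coprime integers with $\gcd(a+b,2r)=1$. If \eqref{eq:cong} holds for some $\fp \mid p$ and some $\chi$, then $p \mid ab$.
\end{thm}

We first need to know that \eqref{eq:N} can be satisfied. This is the non-degeneracy of the CM type of $J(0,1)$, which goes back to Kubota \cite{Ku}.

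\begin{lem} \label{lem:kubota}
There is a positive integer $N$ satisfying \eqref{eq:N}.
\end{lem}

\begin{proof}
It suffices to show that $\Theta$ acts invertibly on $(1-\sigma_{-1})\Q[G]$, that is, that $\sum_{j=1}^g \eta(j) \neq 0$ for every odd Dirichlet character $\eta$ modulo $r$. Put $B_{1,\eta}=\sum_{j=1}^{r-1}\eta(j)j/r$. The fractional part of $2j/r$ is $2j/r$ for $1 \leq j \leq g$ and $2j/r-1$ for $g<j<r$. Multiplying by $\eta(j)$ and summing, we obtain
$$
\sum_{j=1}^g \eta(j)=\left( \overline{\eta}(2)-2 \right) B_{1,\eta}.
$$
The right-hand side is non-zero, because $B_{1,\eta}$ is a non-zero multiple of $L(1,\overline{\eta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $N$ as in Lemma \ref{lem:kubota}; it can be found by linear algebra in $\Q[G]$. Consider the polynomials
$$
P(T)=\frac{(1+T)^r-1-T^r}{T(1+T)}, \qquad Q(T)=(1+\zeta T)^{2rN}-(1+\zeta^{-1}T)^{2rN}
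$$
in $\OO_L[T]$. We claim that they have no common complex root.

A root of $Q$ is equidistant from $-\zeta$ and $-\zeta^{-1}$, and so is real. For real $T$ we have
$$
T\,P(T)=(1+T)^{2g}-\prod_{j=1}^g \left( (1+T)^2-(2-\omega_j)T \right).
$$
The $j$-th factor of the product is $|1+\zeta^jT|^2$, which is positive. It is less than $(1+T)^2$ if $T>0$, and greater than $(1+T)^2$ if $T<0$. Thus $T\,P(T) \neq 0$ for real $T \neq 0$. Since also $P(0)=r$, the claim follows.

The resultant $\Res(P,Q) \in \OO_L$ is therefore non-zero, and we set
$$
B_r=2r \Norm_{L/\Q}(\Res(P,Q)).
$$
Let $p$, $a$ and $b$ be as in the theorem, and suppose that $p \nmid ab$. By Proposition \ref{prop:key}, the class $t$ of $b/a$ in $\F_p$ is neither $0$ nor $-1$, and by \eqref{eq:cauchy} and \eqref{eq:angle} it is a common root of $\iota(P)$ and $\iota(Q)$. As the resultant lies in the ideal of $\OO_L[T]$ generated by $P$ and $Q$, it is annihilated by $\iota$. Hence $p \mid B_r$, contrary to assumption.
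\end{proof}

\begin{rem}
Both limitations of Theorem \ref{thm:main} are inherent in the argument. The congruences of Proposition \ref{prop:key} are satisfied by $(a,b)=(0,1)$, so they cannot exclude a solution which is $p$-adically close to a trivial one. If $p$ has odd order modulo $r$, then \eqref{eq:norm} is not available, and at a prime $\fl \nmid 2rp$ dividing $c$ we learn only that $\iota(\psi(\fl))$ is $\pm 1$ or $\pm \Norm(\fl)$. The alternative may vary with $\fl$, and the product over $\fl$ is then undetermined.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCDF0} N. Billerey, I. Chen, L. Dieulefait and N. Freitas,
\emph{A multi-Frey approach to Fermat equations of signature $(r,r,p)$},
Trans. Amer. Math. Soc. \textbf{371} (2019), 8651--8677.

\bibitem{BCDF1} N. Billerey, I. Chen, L. Dieulefait and N. Freitas,
\emph{On Darmon's program for the generalized Fermat equation, I},
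arXiv:2205.15861. (We follow the numbering of this version rather than that of the shorter published one.)

\bibitem{BCDF2} N. Billerey, I. Chen, L. Dieulefait and N. Freitas,
\emph{On Darmon's program for the generalized Fermat equation, II},
arXiv:2308.07062.

\bibitem{BCDF3} N. Billerey, I. Chen, L. Dieulefait and N. Freitas,
\emph{Legendre descent for generalized Fermat equations},
arXiv:2612.35775.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud,
\emph{N\'eron Models}, Springer, Berlin, 1990.

\bibitem{Ca} J. W. S. Cassels,
\emph{On the equation $a^x-b^y=1$. II},
Proc. Cambridge Philos. Soc. \textbf{56} (1960), 97--103.

\bibitem{CPV} P.-J. Cazorla Garc\'ia, A. Pacetti and L. Villagra-Torcomian,
\emph{Trivial solutions in generalized Fermat equations},
arXiv:2611.10667.

\bibitem{DS} S. R. Dahmen and S. Siksek,
\emph{Perfect powers expressible as sums of two fifth or seventh powers},
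Acta Arith. \textbf{164} (2014), 65--100.

\bibitem{Da1} H. Darmon,
\emph{The equation $x^4-y^4=z^p$},
C. R. Math. Rep. Acad. Sci. Canada \textbf{15} (1993), 286--290.

\bibitem{Da2} H. Darmon,
\emph{Rigid local systems, Hilbert modular forms, and Fermat's last theorem},
Duke Math. J. \textbf{102} (2000), 413--449.

\bibitem{DM} H. Darmon and L. Merel,
\emph{Winding quotients and some variants of Fermat's last theorem},
J. Reine Angew. Math. \textbf{490} (1997), 81--100.

\bibitem{Ku} T. Kubota,
\emph{On the field extension by complex multiplication},
Trans. Amer. Math. Soc. \textbf{118} (1965), 113--122.

\bibitem{Ri} K. A. Ribet,
\emph{Galois action on division points of abelian varieties with real multiplications},
Amer. J. Math. \textbf{98} (1976), 751--804.

\bibitem{SeTa} J.-P. Serre and J. Tate,
\emph{Good reduction of abelian varieties},
Ann. of Math. \textbf{88} (1968), 492--517.

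\bibitem{ShTa} G. Shimura and Y. Taniyama,
\emph{Complex Multiplication of Abelian Varieties and its Applications to Number Theory},
Math. Soc. Japan, Tokyo, 1961.

\bibitem{Ya} J. W. Yap,
\emph{A new proof of Merel's uniform boundedness theorem},
arXiv:2611.39721.

\end{thebibliography}

\end{document}
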